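\documentclass[reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\di}{\,\mathrm d}

\title[The sharp scaling law of the Tartar square]{The sharp energy scaling law of the singularly perturbed Tartar square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimal energy of the singularly perturbed Tartar square up to multiplicative constants, for $L^p$-based elastic energies with any $p\in[1,\infty)$. If $\eps$ is the weight of the surface energy and $L=\log(\eps^{-1})$, the minimal energy is comparable to $L^{1/2}\exp(-\sqrt{2p\log(2)L})$ for $p>1$, and to $L^{1/4}\exp(-\sqrt{2\log(2)L})$ for $p=1$. In the earlier bounds of \textsc{R\"uland and Tribuzio} and of \textsc{Machill}, the constant in the exponent was not determined. For the lower bound, we regard local averages of the gradient as a martingale that winds around the Tartar square, and we estimate the time needed for each turn. The upper bound comes from nested branching constructions, whose interfaces are suitably tilted when $p=1$.
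\end{abstract}

\maketitle

\section{Introduction}

In variational models for shape-memory alloys, stress-free deformations solve a differential inclusion $\nabla u\in K$, and microstructures are described by its approximate solutions \cite{BJ,Mu}. The Tartar square \cite{Ta} shows that microstructure can occur even if $K$ has no rank-one connections. Identifying $\operatorname{diag}(x,y)$ with $(x,y)\in\R^2$, it is the set $K=\{A_1,\dots,A_4\}$ with
\[
A_1=(-1,-3),\quad A_2=(-3,1),\quad A_3=(1,3),\quad A_4=(3,-1).
\]
Let $J_1=(-1,1)$, $J_2=(1,1)$, $J_3=(1,-1)$, $J_4=(-1,-1)$, and read indices modulo $4$. The segments $[A_i,J_i]$ have rank-one directions, and
\begin{equation}\label{eq:hull}
J_i=\tfrac12(A_{i+1}+J_{i+1}),\qquad K^{\rm qc}=[-1,1]^2\cup\bigcup_{i=1}^4[A_i,J_i],
\end{equation}
where $K^{\rm qc}$ is the quasiconvex hull, see \cite{Mu}. Repeating the splitting in \eqref{eq:hull} gives a laminate of infinite order.

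The complexity of this microstructure can be measured by adding a surface energy. Let $\Omega=(0,1)^2$, and let $\mathcal A_F$ consist of all $u\in W^{1,p}_{\rm loc}(\R^2;\R^2)$ whose gradient is $\Z^2$-periodic with mean $F$. As in \cite{RT22,Ma}, we study
\[
E^{(p)}_\eps(u;\chi)=\int_\Omega|\nabla u-\chi|^p\di x+\eps\|D\chi\|_{TV(\Omega)},\qquad
E^{(p)}_\eps(\mathcal A_F)=\inf_{\chi\in BV(\Omega;K)}\ \inf_{u\in\mathcal A_F}E^{(p)}_\eps(u;\chi).
\]
We prove matching lower and upper bounds. To state them, set
\[
\nu_p=\tfrac12\quad\text{for }p>1,\qquad \nu_1=\tfrac14 .
\]

\begin{theorem}[Lower bound]\label{th:low}
Let $p\in[1,\infty)$ and $F\in K^{\rm qc}\setminus K$. There is $c=c(p,F)>0$ such that, for all $\eps\in(0,\frac12)$,
\[
E^{(p)}_\eps(\mathcal A_F)\ge c\,\log(\eps^{-1})^{\nu_p}\exp\Big(-\sqrt{2p\log(2)\log(\eps^{-1})}\Big).
\]
\end{theorem}

\begin{theorem}[Upper bound]\label{th:up}
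Let $p\in[1,\infty)$ and $F\in K^{\rm qc}\setminus K$. There is $C=C(p)$ such that, for all $\eps\in(0,\frac12)$,
\[
E^{(p)}_\eps(\mathcal A_F)\le C\,\log(\eps^{-1})^{\nu_p}\exp\Big(-\sqrt{2p\log(2)\log(\eps^{-1})}\Big).
\]
The competitors can be chosen with $u(x)=Fx$ on $\partial\Omega$.
\end{theorem}

Maps with these boundary values extend to elements of $\mathcal A_F$, so the Dirichlet problem obeys the same law.

We compare this with what was known. Upper bounds of the form $\exp(-C\log(\eps^{-1})^{1/2})$ go back to \textsc{Winter} \cite{Wi} and \textsc{Chipot} \cite{Ch}. The first ansatz-free lower bound, for $p=2$ and with any power larger than $\frac12$ of the logarithm, is due to \textsc{R\"uland and Tribuzio} \cite{RT22}. The closest result to ours is that of \textsc{Machill} \cite{Ma}. For $p\ge2$ he obtained a lower bound with the power $\frac12$ and $C=\max\{4.9730\sqrt p,\,3.2243\,p\}$, and for $p\ge1$ an upper bound with any $C<\sqrt{2p\log2}$. For $p=2$ this leaves the constant between $1.66$ and $7.04$. Theorems~\ref{th:low} and~\ref{th:up} show that the constant is $\sqrt{2p\log 2}$ for every $p\ge1$, and they identify the remaining prefactor, which changes at $p=1$.

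The lower bounds in \cite{RT22,Ma} rest on an iteration in Fourier space. In each step it loses a factor larger than the factor $2$ by which the splitting \eqref{eq:hull} reduces volume, and this loss enters the constant in the exponent. Real-space arguments are available for laminates of second order, for $p=1$ by \textsc{Lorent} \cite{Lo} and for all $p\ge1$ by \textsc{Hofmann, Machill and R\"uland} \cite{HMR}.

Our approach is probabilistic. We average $\nabla u$ around a random point on a decreasing length scale. The resulting martingale stays near $K^{\rm qc}$, and it passes $k$ corners $J_i$ with probability about $2^{-k}$. The main estimate, Proposition~\ref{prop:turn}, says that a quick turn at a corner costs elastic energy. The constant in this estimate affects only the duration of a turn, and not the factor $2$.

Several ingredients come from other contexts. The relation between separate convexity and martingales is due to \textsc{Aumann and Hart} \cite{AH}. Lemma~\ref{lem:hull} is a quantitative instance of the results of \textsc{\v Sver\'ak} \cite{Sv} and \textsc{M\"uller} \cite{Mu2} on separately convex functions. Heat martingales are a standard tool for singular integrals \cite{BM}, and the heat flow has recently been applied to quasiconvexity and compensated compactness in \cite{BP,GR}. The upper bound uses the branching construction of \textsc{Kohn and M\"uller} \cite{KM}, nested as in \cite{RT23,Ma}, with length scales of the type introduced in \cite{Wi}. What we add there is a bookkeeping without losses and, for $p=1$, a tilt of the interfaces.

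Throughout, $c,C>0$ depend only on $p$ and $F$, and $z^\pm=\max\{\pm z,0\}$.

\section{Lower bound}\label{sec:low}

Set
\begin{equation}\label{eq:m}
L=\log(\eps^{-1}),\qquad m=(2pL/\log2)^{1/2}.
\end{equation}
The rate in both theorems is comparable to $m^{2\nu_p}2^{-m}$. Since the energy is nondecreasing in $\eps$, we may assume that $m$ is large in terms of $p$ and $F$. Fix an admissible pair $(u,\chi)$, extend $\chi$ periodically, and let $\cE=\max\{E^{(p)}_\eps(u;\chi),2^{-m}\}$. If $\cE>m^{2\nu_p}2^{-m}$, there is nothing to prove. So we may write
\[
\cE=m^{2\nu_p}2^{-\mu},\qquad m\le\mu\le m+\log_2m .
\]
It suffices to prove
\begin{equation}\label{eq:goal}
\mu\le m+C,
\end{equation}
since for large $m$ this also forces $\cE>2^{-m}$, that is, $\cE=E^{(p)}_\eps(u;\chi)$. We use the parameters
\[
n=\lfloor m-\sqrt m\rfloor,\qquad \delta=m^{-2},\qquad \sigma_k=\frac{\log2}{p}(\mu-k)\quad(0\le k\le n).
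\]
They satisfy
\begin{equation}\label{eq:par}
2^n\cE\le m2^{-\sqrt m},\qquad c\sqrt m\le\sigma_k\le m,\qquad \ee^{p\sigma_k}=m^{2\nu_p}2^{-k}\cE^{-1}.
\end{equation}

By Lipschitz truncation \cite{AF}, we may replace $u$ by a map in $\mathcal A_F$ with
\begin{equation}\label{eq:trunc}
|\nabla u|\le C,\qquad \int_\Omega|\nabla u-\chi|^p\di x\le C\cE .
\end{equation}
Indeed, the periodic map $\varphi=u-Fx$ is $C$-Lipschitz on the set where the maximal function of $|\nabla\varphi|$ is at most $40$. By the weak $L^1$ estimate, the complement of this set in $\Omega$ has measure at most $C\int_{\Omega\cap\{|\nabla\varphi|>20\}}|\nabla\varphi|\le C\cE$. The McShane extension from this set is periodic and gives \eqref{eq:trunc}.

We introduce the martingale in Section~\ref{sec:mart}, study one turn in Section~\ref{sec:turn} and a sequence of turns in Section~\ref{sec:cycle}, and prove \eqref{eq:goal} in Section~\ref{sec:prooflow}.

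\subsection{The gradient as a martingale}\label{sec:mart}

Let $B$ be a planar Brownian motion, and let $X_0$ be uniformly distributed in $\Omega$ and independent of $B$. Put
\[
r_t=\ee^{m-t},\qquad X_t=X_0+\sqrt2\int_0^tr_s\di B_s,\qquad Y_t=\frac{X_\infty-X_t}{r_t}.
\]
We write $\cF_t$ for the filtration, and $\EE_U$, $\PP_U$ for conditioning on $\cF_U$. Modulo $\Z^2$, each $X_t$ with $t\le\infty$ is uniformly distributed. If $U$ is a stopping time, then on $\{U<\infty\}$ the vector $Y_U$ is a standard Gaussian independent of $\cF_U$.

For a function $\varphi$ on $\R^2$, let $\varphi(t,\cdot)$ be its convolution with the centred Gaussian of covariance $r_t^2\,\mathrm{Id}$. If $\varphi$ is bounded, then $\varphi_t:=\varphi(t,X_t)$ is a bounded continuous martingale with limit $\varphi_\infty=\varphi(X_\infty)$, and
\begin{equation}\label{eq:ito}
\mathrm d\varphi_t=\sqrt2\,r_t\nabla\varphi(t,X_t)\cdot\mathrm dB_t,\qquad r_t\nabla\varphi(t,X_t)=\EE_t[\varphi_\infty Y_t].
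\end{equation}
We apply this to
\[
M=(\partial_1u_1,\partial_2u_2),\qquad H=(\partial_2u_1,\partial_1u_2),\qquad W=|\nabla u-\chi|.
\]
For all $t$ and all stopping times $U$ we have, with a constant $C_0$,
\begin{equation}\label{eq:basic}
|H_t|\le W_t\le C,\qquad \EE W_U^p\le C_0\cE,\qquad W_0^p\le C_0\cE,\qquad |M_0-F|\le C\ee^{-m}.
\end{equation}
The first two bounds follow from \eqref{eq:trunc} and Jensen's inequality. The third uses that the periodized Gaussian of width $r_0\ge1$ is uniformly bounded, and the fourth that $u-Fx$ has bounded oscillation.

The surface energy is used only at the time $t_*=L+m$, at which $r_{t_*}=\eps$. With $V=|\chi(t_*,X_{t_*})-\chi(X_{t_*})|$, we have
\begin{equation}\label{eq:surf}
\dist(M_{t_*},K)\le W_{t_*}+V,\qquad \EE V\le C\eps\big(\|D\chi\|_{TV(\Omega)}+1\big)\le C\cE.
\end{equation}

Define linear forms by $\xi_1(x,y)=y$, $\xi_2(x,y)=x$ and $\xi_{i+2}=-\xi_i$. Then
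\[
[A_i,J_i]=\{\xi_{i-1}=1,\ -3\le\xi_i\le1\},
\]
and on this segment the values $\xi_i=-3,-1,1$ correspond to $A_i,J_{i-1},J_i$. The functions
\[
S_i=(\xi_{i-1}-1)^+(1-\xi_i)^+
\]
vanish on $K$. They confine $M_t$ to a neighbourhood of the hull.

\begin{lemma}[Confinement]\label{lem:hull}
Almost surely, $S_i(M_t)\le CW_t^{1/2}$ for all $i$ and $t$.
\end{lemma}

\begin{proof}
Since $\partial_2M^1=\partial_1H^1$ and $\partial_1M^2=\partial_2H^2$, the smoothed fields satisfy $|\nabla M^1\cdot\nabla M^2|\le|\nabla M||\nabla H|$. By \eqref{eq:ito}, the Cauchy--Schwarz inequality and It\^o's isometry,
\[
\EE_t\int_t^\infty|\mathrm d\langle M^1,M^2\rangle|\le\big(\EE_t|M_\infty|^2\big)^{1/2}\big(\EE_t|H_\infty|^2\big)^{1/2}\le CW_t^{1/2}.
\]
The function $S_i$ is convex in each variable and satisfies $|\partial_x\partial_yS_i|\le1$. It\^o's formula for its mollifications therefore gives $S_i(M_t)\le\EE_tS_i(M_\infty)+CW_t^{1/2}$. Finally, $S_i(M_\infty)\le CW_\infty$ because $S_i$ vanishes on $K$. By continuity, the bound holds for all $t$ simultaneously.
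\end{proof}

\subsection{The time needed for a turn}\label{sec:turn}

Let $\mathcal I=[-\frac52,-1-2\delta]$. We measure the cost of a turn by
\[
N_t=r_t\sum_{i=1}^4\mathbf 1_{\mathcal I}\big(\xi_i(M_t)\big)\,\Big|\nabla\frac{H(t,\cdot)}{\xi_i(M(t,\cdot))+3}\Big|(X_t).
\]
The precise form of the quotient matters only for $p=1$.

\begin{proposition}[Cost of a turn]\label{prop:turn}
Let $U$ be a stopping time, $i\in\{1,\dots,4\}$ and $\tau\ge0$. On the event
$\{U<\infty,\ \xi_{i-1}(M_U)=0,\ |\xi_i(M_U)+1|\le\delta\}$ we have
\[
\PP_U\Big(\max_{U\le t\le U+\tau}\xi_i(M_t)\ge0\Big)\le C\int_0^{\tau+1}\ee^s\,\EE_UN_{U+s}\di s+C\delta+C(1+\tau)W_U^{1/2}.
\]
\end{proposition}

\begin{proof}
Replacing $u$ by $(u_2(x_2,x_1),-u_1(x_2,x_1))$ rotates $M$ by a right angle, and this rotation permutes the wells cyclically. So we may take $i=2$, in which case $\xi_i(M)=M^1$ and $\xi_{i-1}(M)=M^2$. Choose a smooth function $\psi$ supported in $\mathcal I$ with
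\[
|\psi'|\le C,\qquad 0\le\psi(x)\le(x+1)^-,\qquad \psi(x)\ge(x+1)^--3\delta\ \text{ for }x\ge-2.
\]

\emph{Step 1 (A fixed time).} We claim that, for $s>0$,
\begin{equation}\label{eq:fixed}
\EE_U\psi(M^1_{U+s})\le C\ee^s\,\EE_UN_{U+s}+CW_U^{1/2}.
\end{equation}
Given $\cF_U$, we have $X_{U+s}=X_U+\varrho y$, where $y$ has the standard Gaussian law $\gamma=\gamma_1\otimes\gamma_1$ and $\varrho\le r_U=\ee^sr_{U+s}$. Let $(f,g)$ and $(h_1,h_2)$ denote $M(U+s,X_U+\varrho y)$ and $H(U+s,X_U+\varrho y)$, viewed as functions of $y$. They are smooth and bounded by $C$, they have bounded derivatives, and
\[
\partial_2f=\partial_1h_1,\qquad \partial_1g=\partial_2h_2,\qquad \int g\di\gamma=M_U^2=0,\qquad \int(h_1^2+h_2^2)\di\gamma\le CW_U.
\]
We have $\psi(f)\le\psi(f)g+(f+1)^-(1-g)^+=\psi(f)g+S_1(f,g)$. By Lemma~\ref{lem:hull} and Jensen's inequality, $\int S_1(f,g)\di\gamma\le CW_U^{1/2}$. It remains to bound $\int\psi(f)g\di\gamma$.

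Let $\bar g(y_1)=\int g(y_1,z)\di\gamma_1(z)$. This function has mean zero, and $\bar g'(y_1)=\int zh_2(y_1,z)\di\gamma_1(z)$. The Gaussian Poincar\'e inequality gives
\begin{equation}\label{eq:gbar}
\int\bar g^2\di\gamma_1\le\int h_2^2\di\gamma\le CW_U.
\end{equation}
Next, we solve Stein's equation \cite{St}, $y_2w-\partial_2w=g-\bar g$, by
\[
w(y)=\ee^{y_2^2/2}\int_{y_2}^\infty\big(g(y_1,z)-\bar g(y_1)\big)\ee^{-z^2/2}\di z .
\]
Using $\partial_1g=\partial_2h_2$ and integrating by parts, we find
\[
\partial_1w(y)=-h_2(y)+\ee^{y_2^2/2}\int_{y_2}^\infty\big(zh_2(y_1,z)-\bar g'(y_1)\big)\ee^{-z^2/2}\di z .
\]
In both formulas the bracket is bounded by $C(1+|z|)$ and has $\gamma_1$-mean zero in $z$. For $y_2<0$ we may thus replace $\int_{y_2}^\infty$ by $-\int_{-\infty}^{y_2}$. It follows that $|w|+|\partial_1w|\le C$ on $\R^2$.

With $\Gamma=h_1/(f+3)$, which is only needed where $f\in\mathcal I$, the chain rule gives
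\[
\partial_2\psi(f)=\psi'(f)\partial_1h_1=\partial_1\big(\Gamma\psi(f)\big)+\big((f+3)\psi'(f)-\psi(f)\big)\partial_1\Gamma .
\]
Integrating by parts, first in $y_2$ and then in $y_1$, we obtain
\begin{align*}
\int\psi(f)(g-\bar g)\di\gamma&=\int w\,\partial_2\psi(f)\di\gamma\\
&\le\int(y_1w-\partial_1w)\,\Gamma\psi(f)\di\gamma+C\int\mathbf 1_{\mathcal I}(f)|\partial_1\Gamma|\di\gamma\\
&\le CW_U^{1/2}+C\ee^s\,\EE_UN_{U+s}.
\end{align*}
In the last line we used $|\Gamma\psi(f)|\le C|h_1|$ and $\varrho\le\ee^sr_{U+s}$. Together with \eqref{eq:gbar}, this proves \eqref{eq:fixed}.

\emph{Step 2 (The maximum).} Fix a smooth convex function $\Psi\not\equiv0$ that vanishes on $[-\frac32,\infty)$ and is affine on $(-\infty,-2]$. Then
\[
\Psi''\le C\psi,\qquad (x+1)^-\le\psi(x)+3\delta+C\Psi(x)\quad\text{for all }x\in\R.
\]
By \eqref{eq:ito}, $\mathrm d\langle M^1\rangle_t\le C\di t$. Since $\Psi(M_U^1)=0$, It\^o's formula yields
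\[
\EE_U\Psi(M^1_{U+\tau'})\le C\int_0^{\tau'}\EE_U\psi(M^1_{U+s})\di s\qquad\text{for }\tau'\ge0.
\]
Let $\tau'\ge\tau$. By Doob's inequality, the probability in the statement is at most
\begin{align*}
\EE_U(M^1_{U+\tau'}+1)^+&=M_U^1+1+\EE_U(M^1_{U+\tau'}+1)^-\\
&\le4\delta+\EE_U\psi(M^1_{U+\tau'})+C\int_0^{\tau'}\EE_U\psi(M^1_{U+s})\di s .
\end{align*}
We average over $\tau'\in[\tau,\tau+1]$ and insert \eqref{eq:fixed}.
\end{proof}

\begin{lemma}[Control via elastic energy]\label{lem:N}
Let $U$ be a stopping time, $s>0$, $G\in\cF_{U+s}$ and $R\ge1$. On $\{U<\infty\}$,
\[
\EE_U[\mathbf 1_GN_{U+s}]\le CR\,\EE_U[\mathbf 1_GW_\infty]+CR^{-1}W_U+C\ee^{-s}W_U^{1/2}.
\]
\end{lemma}

\begin{proof}
By the quotient rule and \eqref{eq:ito}, $N_{U+s}\le C\,\EE_{U+s}[W_\infty(1+|Y_{U+s}|)]$. Given $\cF_U$, the standard Gaussians $Y_U$ and $Y_{U+s}$ are jointly Gaussian with covariance $\ee^{-s}\mathrm{Id}$. Hence $Y'=Y_{U+s}-\ee^{-s}Y_U$ is independent of $\cF_U$ and $Y_U$, and therefore of $W_\infty=W(X_U+r_UY_U)$. The claim follows from
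\[
1+|Y_{U+s}|\le R+R^{-1}(1+|Y'|)^2+\ee^{-s}|Y_U|
\]
and $\EE_U[W_\infty|Y_U|]\le C(\EE_UW_\infty^2)^{1/2}\le CW_U^{1/2}$.
\end{proof}

\subsection{Following the cycle of wells}\label{sec:cycle}

\subsubsection*{Phases}
We first define a stopping time $T_0$ and an $\cF_{T_0}$-measurable index $i_0$. If $F\in(-1,1)^2$, let $T_0$ be the first time at which $\max_i\xi_i(M_t)=1-\delta^2$, and choose $i_0$ with $\xi_{i_0-1}(M_{T_0})=1-\delta^2$. Otherwise, by \eqref{eq:hull}, $F$ lies in the relative interior of a segment $[A_{i_0},J_{i_0}]$, and we put $T_0=0$. For $t\ge T_0$, write $\xi^k_t=\xi_{i_0+k}(M_t)$. In both cases, on $\{T_0<\infty\}$,
\[
|\xi^{-1}_{T_0}-1|\le\delta^2,\qquad -3+c\le\xi^0_{T_0}\le1-\delta^2 .
\]
For $k\ge1$, define
\[
T_k=\inf\{t\ge T_{k-1}:\xi_t^{k-1}\ge1-\delta^2\},\qquad U_k=\inf\{t\ge T_k:\xi^k_t\ge0\},
\]
and let $D_k=U_{k+1}-U_k$ whenever $U_k<\infty$. We call $[T_k,T_{k+1}]$ \emph{phase $k$}, and we regard $D_k$ as the duration of a turn. Set
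\[
Z_t=1\quad\text{for }t\le T_0,\qquad Z_t=Z_{T_k}\frac{\xi_t^k+3}{\xi^k_{T_k}+3}\quad\text{in phase }k.
\]
We use this definition only up to the first time $\zeta$ at which one of the following occurs, where $\Lambda=4(C_0+1)$:
\begin{itemize}
\item[(a)] $t=T_n$;
\item[(b)] $t=t_*$;
\item[(c)] $W_t^p+\cE\ge\Lambda\cE Z_t$;
\item[(d)] $t$ belongs to some phase $k\ge0$ and $|\xi_t^{k-1}-1|\ge\delta$;
\item[(e)] $t=U_{k+1}$ and $D_k\le\sigma_k/2$ for some $1\le k\le n-2$.
\end{itemize}
By continuity and induction on $k$, for $t\le\zeta$ in phase $k$ we have
\begin{equation}\label{eq:phase}
|\xi_t^{k-1}-1|=|\xi^{k+1}_t+1|\le\delta,\qquad \xi^k_t\le1-\delta^2 .
\end{equation}
In particular, the denominators in the definition of $Z$ are bounded from below. A completed phase $k\ge1$ multiplies $Z$ by $2+O(\delta)$, and phase $0$ multiplies it by a factor in $[1,C]$. Since $n\delta\le1$, up to time $\zeta$ we obtain
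\begin{equation}\label{eq:Z}
Z_{T_k}\ge c2^k,\qquad Z_t\le C2^k(\xi^k_t+3)\le C2^k\quad\text{in phase }k.
\end{equation}
By \eqref{eq:basic}, condition (c) does not hold at $t=0$. Using also \eqref{eq:par}, we get
\begin{equation}\label{eq:small}
Z_t\ge\Lambda^{-1},\qquad W_t^p\le\Lambda\cE Z_t,\qquad W_t\le\delta^{10}\qquad\text{for }t\le\zeta.
\end{equation}

\subsubsection*{A change of measure}
The process $Z_{t\wedge\zeta}$ is a bounded positive martingale starting at $1$. Thus $\mathrm d\QQ=Z_\zeta\di\PP$ defines a probability measure equivalent to $\PP$. This is a form of Doob's transform, and it favours the paths that avoid the wells. From $\EE Z_{T_k\wedge\zeta}=1$ and \eqref{eq:Z} we get
\begin{equation}\label{eq:prob}
\PP(T_k\le\zeta)\le C2^{-k}.
\end{equation}
For $1\le k\le n-2$ and $0\le\tau\le m$, put
\[
q_k(\tau)=\QQ(U_{k+1}\le\zeta,\ D_k\le\tau),\qquad b_k=\EE[W_\infty;\,U_k\le\zeta].
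\]
By optional stopping and \eqref{eq:Z}, $q_k(\tau)\le C2^k\,\PP(U_k\le\zeta,\ D_k\le\tau)$. On $\{U_k\le\zeta\}$ we have $\xi^k_{U_k}=0$ and $|\xi^{k+1}_{U_k}+1|\le\delta$, so Proposition~\ref{prop:turn} applies with $i=i_0+k+1$. In view of \eqref{eq:small} and \eqref{eq:prob}, it gives
\begin{equation}\label{eq:q1}
q_k(\tau)\le C2^k\int_0^{\tau+1}\ee^s\,\EE[N_{U_k+s};\,U_k\le\zeta]\di s+C\delta .
\end{equation}
Lemma~\ref{lem:N}, with $R=1$ and $G$ the whole space, then yields
\begin{equation}\label{eq:q2}
q_k(\tau)\le C2^k\ee^\tau b_k+C\delta .
\end{equation}

\begin{lemma}[Many turns]\label{lem:many}
We have $\QQ(\zeta=T_n)\ge\frac12$.
\end{lemma}

\begin{proof}
We estimate the $\QQ$-probability that each of (b)--(e) holds at time $\zeta$.

(b) If $\zeta<T_0$, then $Z_\zeta=1\le\dist(M_\zeta,K)$. If $\zeta$ lies in phase $k$, then by \eqref{eq:phase} the point $M_\zeta$ has distance at least $1$ from all wells other than $A_{i_0+k}$. Its distance from $A_{i_0+k}$ is at least $\xi_\zeta^k+3$. Hence $Z_\zeta\le C2^k\dist(M_\zeta,K)$. By \eqref{eq:surf}, \eqref{eq:small} and \eqref{eq:prob},
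\[
\QQ(\zeta=t_*)\le C\delta^{10}\Big(1+\sum_{k=0}^n2^k\,\PP(T_k\le\zeta)\Big)+C2^n\,\EE V\le Cm\delta^{10}+C2^n\cE .
\]

(c) On this event $Z_\zeta\le(W_\zeta^p+\cE)/(\Lambda\cE)$. By \eqref{eq:basic}, its $\QQ$-probability is at most $\frac14$.

(d) For $t\le\zeta$ in phase $k$, Lemma~\ref{lem:hull}, \eqref{eq:phase} and \eqref{eq:small} give $\delta^2(\xi_t^{k-1}-1)^+\le C\delta^5$. So $1+\delta^2-\xi_t^{k-1}$ is a nonnegative martingale on $[T_k,T_{k+1}\wedge\zeta]$, with initial value at most $2\delta^2$. Its conditional $\PP$-probability of reaching $\delta$ is at most $2\delta$. By \eqref{eq:Z} and \eqref{eq:prob}, the $\QQ$-probability of (d) is at most $Cn\delta$.

(e) H\"older's inequality, \eqref{eq:prob} and \eqref{eq:par} give $2^kb_k\le C(2^k\cE)^{1/p}\le Cm\,\ee^{-\sigma_k}$. By \eqref{eq:q2}, the $\QQ$-probability of (e) is at most
\[
\sum_{k=1}^{n-2}q_k(\sigma_k/2)\le Cm^2\ee^{-c\sqrt m}+Cn\delta.
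\]

The bounds for (b), (d) and (e) tend to zero as $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:low}}\label{sec:prooflow}

\begin{proof}[Proof of Theorem~\ref{th:low}]
All sums run over $1\le k\le n-2$. In the first two steps we show that
\begin{equation}\label{eq:key}
\sum_k\int_0^{\sigma_k}q_k(\tau)\di\tau\le Cm .
\end{equation}

\emph{Step 1 (The case $p>1$).} Let $p'=p/(p-1)$. The events $\{U_k\le\zeta\}$ decrease in $k$. Summing a geometric series and using \eqref{eq:prob}, we find
\[
\EE\Big(\sum_k2^{k/p'}\mathbf 1_{\{U_k\le\zeta\}}\Big)^{p'}\le C\sum_k2^k\,\PP(U_k\le\zeta)\le Cm .
\]
By \eqref{eq:par} and H\"older's inequality,
\[
\sum_k2^k\ee^{\sigma_k}b_k=(m/\cE)^{1/p}\sum_k2^{k/p'}b_k\le C(m/\cE)^{1/p}\,\cE^{1/p}m^{1/p'}=Cm.
\]
Since $\delta\sum_k\sigma_k\le1$, integrating \eqref{eq:q2} proves \eqref{eq:key}.

\emph{Step 2 (The case $p=1$).} The process $H$ is a $\PP$-martingale, so $H/Z$, stopped at $\zeta$, is a $\QQ$-martingale. By \eqref{eq:basic} and \eqref{eq:small}, it is bounded by $\Lambda\cE$. Hence its quadratic variation, summed over both components, satisfies $\EE_\QQ\langle H/Z\rangle_\zeta\le\Lambda^2\cE^2$.

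Let $t\le\zeta$ lie in phase $k$. By \eqref{eq:phase}, only the index $i=i_0+k$ can contribute to $N_t$, and only if $\xi^k_t+3\ge\frac12$. Moreover,
\[
\frac{H_t}{Z_t}=\frac{\xi^k_t+3}{Z_t}\cdot\frac{H_t}{\xi^k_t+3},
\]
and the first factor is constant during the phase. It\^o's formula therefore gives $(N_t/Z_t)^2\di t\le2\di\langle H/Z\rangle_t$. As quadratic variations agree under $\PP$ and $\QQ$, we conclude that
\begin{equation}\label{eq:qv}
\EE_\QQ\int_{T_0\wedge\zeta}^\zeta(N_t/Z_t)^2\di t\le C\cE^2 .
\end{equation}

Consider the random intervals $I_k=[U_k,U_k+\sigma_k+1]\cap[0,\zeta]$. Each time belongs to at most four of them. Indeed, if $I_k\cap I_l\ne\emptyset$ for some $l\ge k+4$, then $U_{k+3}<\zeta$ and $U_{k+3}\in I_k$. By (e), however, $U_{k+3}-U_k>\frac32\sigma_{k+2}>\sigma_k+1$, a contradiction.

Let $\tau\le\sigma_k$, and split the expectation in \eqref{eq:q1} as
\[
\EE[N_{U_k+s};\,U_k\le\zeta]=\EE_\QQ\big[(N/Z)_{U_k+s};\,U_k+s\le\zeta\big]+\EE[N_{U_k+s};\,U_k\le\zeta<U_k+s].
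\]
For the first term we use the Cauchy--Schwarz inequality with respect to $\mathrm ds\otimes\mathrm d\QQ$. For the second we use Lemma~\ref{lem:N} with $R=\sqrt m$, noting that $\zeta\in I_k$ on the event in question. This gives $q_k(\tau)\le C2^k\ee^\tau\tilde b_k+C\delta$, where
\[
\tilde b_k=\Big(\EE_\QQ\int_{I_k}(N_t/Z_t)^2\di t\Big)^{1/2}+\sqrt m\;\EE[W_\infty;\,\zeta\in I_k]+\frac{\cE}{\sqrt m}.
\]
The bounded overlap, \eqref{eq:qv}, the Cauchy--Schwarz inequality in $k$, and $\EE W_\infty\le C\cE$ imply $\sum_k\tilde b_k\le C\sqrt m\,\cE$. Since $2^k\ee^{\sigma_k}=\sqrt m/\cE$ by \eqref{eq:par}, we again obtain \eqref{eq:key}.

\emph{Step 3 (Conclusion).} On $\{\zeta=T_n\}$ we have $\sum_kD_k\le t_*=L+m$, and hence
\[
\sum_k\sigma_k\le L+m+\sum_k(\sigma_k-D_k)^+.
\]
Furthermore, $\EE_\QQ[(\sigma_k-D_k)^+;\,\zeta=T_n]\le\int_0^{\sigma_k}q_k(\tau)\di\tau$. Lemma~\ref{lem:many} and \eqref{eq:key} now show that $\sum_k\sigma_k\le L+Cm$. On the other hand, since $\mu-n+1\le2\sqrt m$,
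\[
\sum_k\sigma_k\ge\frac{\log2}{2p}\big((\mu-1)^2-(\mu-n+1)^2\big)\ge\frac{\log 2}{2p}\mu^2-Cm .
\]
As $L=\frac{\log2}{2p}m^2$, we get $\mu^2\le m^2+Cm$. This is \eqref{eq:goal}.
\end{proof}

\section{Upper bound}\label{sec:up}

In this section the constants depend only on $p$. We first treat the boundary data $J_i$ in Section~\ref{sec:constr}, and pass to general data in Section~\ref{sec:proofup}.

\begin{proposition}\label{prop:up}
For every $i$ and every integer $m\ge1$, there are a Lipschitz map $u\colon\overline\Omega\to\R^2$ with $u(x)=J_ix$ on $\partial\Omega$ and $\chi\in BV(\Omega;K)$ such that
\begin{equation}\label{eq:upm}
\int_\Omega|\nabla u-\chi|^p\di x\le Cm^{2\nu_p}2^{-m},\qquad \|D\chi\|_{TV(\Omega)}\le C^m2^{m^2/(2p)}.
\end{equation}
\end{proposition}

\subsection{Explicit construction}\label{sec:constr}

Let $q=p$ if $p>1$, and $q=2$ if $p=1$.

\subsubsection{Preparations}
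We use the branching construction of \cite{KM} in the geometry of \cite{RT23,Ma}. Since we need a few additional properties, we include the proof.

\begin{lemma}[First-order branching]\label{lem:branch}
Let $R$ be an axis-parallel rectangle of width $a$ and height $b\le a$, and let $\rho\in(0,1]$. There are a function $v\colon R\to\R$, with $|\nabla v|\le C$ and $v=0$ on $\partial R$, and a partition of $R$, up to null sets, into sets $R^-$, $R^0$ and finitely many parallelograms $Q$, such that:
\begin{itemize}
\item[(i)] $\nabla v=(-1,0)$ on $R^-$, and $|R^0|\le C\rho^q|R|$;
\item[(ii)] each $Q$ is spanned by vectors $(w,0)$ and $l(s,1)$ with $w,l>0$ and $|s|\le w/l\le\frac14$, and $\nabla v=(1,-2s)$ on $Q$;
\item[(iii)] $\sum_Q|Q|\le\frac12|R|$, \ $\sum_Q|Q|s=0$, \ $\sum_Q|Q|(w/l)^q\le C\rho^q|R|$, \ and \ $\sum_Ql\le Ca/\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R=(0,a)\times(-\frac b2,\frac b2)$. We define $v$ for $x_2\ge0$ and reflect evenly. The reflection changes the sign of $s$, which gives $\sum_Q|Q|s=0$. Fix $\theta\in(0,\frac12)$ with $\theta<(2\theta)^q$, and set
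\[
\lambda_j=\frac{2^{-j}a}{\lceil a/(\rho b)\rceil},\qquad y_j=\frac b2(1-\theta^j),\qquad l_j=y_{j+1}-y_j.
\]
Then $\lambda_j/l_j$ is comparable to $\rho(2\theta)^{-j}$. Let $j_*\ge0$ be the first index with $\lambda_j>l_j$.

For $j<j_*$, divide the layer $y_j<x_2<y_{j+1}$ into translates of $(0,\lambda_j)\times(0,l_j)$. In the coordinates of this block, and with $d=\lambda_jx_2/(4l_j)$, put
\[
v=\begin{cases}
x_1, & 0<x_1<\lambda_j/4,\\
\lambda_j/2-x_1, & \lambda_j/4<x_1<\lambda_j/4+d,\\
x_1-2d, & \lambda_j/4+d<x_1<\lambda_j/2+d,\\
\lambda_j-x_1, & \lambda_j/2+d<x_1<\lambda_j .
\end{cases}
\]
This function is continuous, and $v(x_1,y_j)=\dist(x_1,\lambda_j\Z)$. The second and fourth pieces belong to $R^-$. The other two are parallelograms as in (ii), with $w=\lambda_j/4$, $l=l_j$ and $s\in\{0,w/l\}$, and they fill half of the block.

In $R^0=R\cap\{|x_2|>y_{j_*}\}$, we interpolate linearly in $x_2$ between $\dist(x_1,\lambda_{j_*}\Z)$ and $0$. The gradient remains bounded because $\lambda_{j_*}\le Cl_{j_*}$. The remaining claims follow from
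\[
\frac{|R^0|}{|R|}=\theta^{j_*}\le\sum_{j\ge0}\theta^j\Big(\frac{\lambda_j}{l_j}\Big)^q\le C\rho^q,\qquad \sum_Ql\le4a\sum_{j\ge0}\frac{l_j}{\lambda_j}\le\frac{Ca}\rho.\qedhere
\]
\end{proof}

\subsubsection{Initialization}
Let $\rho_k=2^{(k-m)/p}$, and fix an integer $n\le m$, to be chosen below. We construct finite families $\cP_0,\dots,\cP_n$, each consisting of disjoint \emph{cells}. A cell $P\in\cP_k$ is a parallelogram spanned by vectors $a(1,\alpha)$ and $b(\beta,1)$, with $a,b>0$ and $|\alpha|,|\beta|\le\frac12$. After $k$ steps, the map $u$ has a constant gradient
\[
\nabla u=J_{i+k}+\eta\qquad\text{on }P.
\]
We call step $k$ horizontal if $J_{i+k+1}-J_{i+k}=\pm2e_1\otimes e_1$, and vertical otherwise. The two types alternate. The cells of $\cP_k$ satisfy $a\ge b$ in the first case and $b\ge a$ in the second. Let $\eta^{\rm d}$ and $\eta^{\rm o}$ be the diagonal and off-diagonal parts of $\eta$, and set
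\[
\omega=\min\{a/b,b/a\},\qquad \kappa=\omega+|\alpha|+|\beta|+|\eta^{\rm o}|.
\]
We start from $u(x)=J_ix$ and let $\cP_0$ be a partition of $\Omega$ into $2^m$ congruent strips of the required orientation. For these cells $\eta=0$ and $\kappa=2^{-m}\le\rho_0$.

\subsubsection{The iteration}
Let $k<n$. We describe a horizontal step. For a vertical one, exchange the two coordinates in both domain and range. By \eqref{eq:hull},
\[
J_{i+k+1}-J_{i+k}=J_{i+k}-A_{i+k+1}=\varsigma\,e_1\otimes e_1,\qquad \varsigma\in\{-2,2\}.
\]
Cells $P\in\cP_k$ with $\kappa>\frac1{10}$ are left unchanged and have no children. For each of the other cells, choose an amplitude $z\in\R^2$ and a slope $\tilde\beta$ by
\[
z=(\varsigma,0),\quad\tilde\beta=\beta\quad\text{if }p>1,\qquad\qquad z=(\varsigma,\eta_{21}),\quad\tilde\beta=-\eta_{12}/\varsigma\quad\text{if }p=1.
\]
If $p>1$, let $\tilde P=P$. If $p=1$, we remove a triangle at each end of $P$ to obtain a parallelogram $\tilde P$ whose short sides have direction $(\tilde\beta,1)$. In both cases $\tilde P$ is spanned by $\tilde a(1,\alpha)$ and $\tilde b(\tilde\beta,1)$, where
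\[
\tilde a=a-b\frac{|\beta-\tilde\beta|}{1-\alpha\tilde\beta},\qquad \tilde b=b\frac{1-\alpha\beta}{1-\alpha\tilde\beta}.
\]
In particular, $\tilde b\le\tilde a\le a$ and $|P\setminus\tilde P|\le C\kappa^q|P|$.

Write $\tilde P=\Phi(R)$, where $R=(0,\tilde a)\times(0,\tilde b)$ and $\Phi(y)=x_0+y_1(1,\alpha)+y_2(\tilde\beta,1)$. Take $v$ from Lemma~\ref{lem:branch} with $\rho=\rho_k$, and add the map $(1-\alpha\tilde\beta)\,(v\circ\Phi^{-1})\,z$ to $u$ on $\tilde P$. This map vanishes on $\partial\tilde P$, and its gradient is
\[
z\otimes\big(\partial_1v\,(1,-\tilde\beta)+\partial_2v\,(-\alpha,1)\big).
\]
The sets $\Phi(Q)$ are the \emph{children} of $P$, and all children together form $\cP_{k+1}$. We mark their data with primes:
\begin{equation}\label{eq:shape}
a'=w,\qquad b'=l(1+s\alpha),\qquad \alpha'=\alpha,\qquad \beta'=\frac{\tilde\beta+s}{1+s\alpha}.
\end{equation}
Thus $|\beta'|\le\frac12$, $|\beta'-\tilde\beta|\le2|s|$ and $\omega'=a'/b'\le2w/l\le\frac12$, so the children are cells for a vertical step.

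To record the new gradients, let $\Theta=z\otimes(1,-\tilde\beta)-\varsigma\,e_1\otimes e_1$. Explicitly,
\begin{equation}\label{eq:Theta}
\Theta=-\varsigma\beta\,e_1\otimes e_2\quad\text{if }p>1,\qquad\qquad \Theta=\eta^{\rm o}+\varsigma^{-1}\eta_{12}\eta_{21}\,e_2\otimes e_2\quad\text{if }p=1 .
\end{equation}
Then
\begin{equation}\label{eq:grad}
\nabla u=A_{i+k+1}+\eta-\Theta\quad\text{on }\Phi(R^-),\qquad\qquad \eta'=\eta+\Theta+2s\,z\otimes(\alpha,-1).
\end{equation}
The cells of $\cP_n$ have no children. For $P\in\cP_k$, let $P^*$ be the part of $P$ not covered by its children. The sets $P^*$ partition $\Omega$ up to a null set, and we put $\chi=A_{i+k+1}$ on $P^*$.

\begin{proof}[Proof of Proposition~\ref{prop:up}]
The map $u$ is Lipschitz and has the required boundary values by construction.

\emph{Step 1 (Surface energy).} The function $\chi$ jumps only on boundaries of cells. Let $\Sigma_k$ be the sum of $\max\{a,b\}$ over $\cP_k$. Then $\Sigma_0=2^m$, and $\Sigma_{k+1}\le C\Sigma_k/\rho_k$ by Lemma~\ref{lem:branch}(iii). Hence
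\[
\|D\chi\|_{TV(\Omega)}\le C\sum_{k=0}^n\Sigma_k\le C^m\prod_{k=0}^{m-1}\rho_k^{-1}\le C^m2^{m^2/(2p)}.
\]

\emph{Step 2 (Elastic energy of a cell).} We claim that, for $P\in\cP_k$ and $k<n$,
\begin{equation}\label{eq:cell}
\int_{P^*}|\nabla u-\chi|^p\di x\le C\big(\rho_k^q+\kappa^q+|\eta^{\rm d}|^p\big)|P|.
\end{equation}
If $\kappa>\frac1{10}$, this holds because $q\ge p$. Otherwise, \eqref{eq:Theta} gives $|\eta-\Theta|^p\le C(\kappa^q+|\eta^{\rm d}|^p)$, which covers $\Phi(R^-)$. The rest of $P^*$ has measure at most $C(\rho_k^q+\kappa^q)|P|$, and there $|\nabla u-\chi|\le C+|\eta^{\rm d}|$. This proves \eqref{eq:cell}. For $k=n$, the same bound holds with $1$ in place of $\rho_k^q$.

For a quantity $\varphi$ attached to the cells, write
\[
\langle\varphi\rangle_k=2^k\sum_{P\in\cP_k}|P|\varphi(P),\qquad \|\varphi\|_k=\langle|\varphi|^q\rangle_k^{1/q}.
\]
The children fill at most half of their parent. Hence $\langle1\rangle_k\le1$, and $\langle\varphi\rangle_{k+1}\le\langle\varphi\rangle_k$ whenever $\varphi\ge0$ is passed unchanged from parents to children. Moreover, by Lemma~\ref{lem:branch}(iii),
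\begin{equation}\label{eq:s}
\|s\|_{k+1}+\|\omega\|_{k+1}\le C\rho_k .
\end{equation}
Summing \eqref{eq:cell} over all cells gives
\begin{equation}\label{eq:el}
\int_\Omega|\nabla u-\chi|^p\di x\le C2^{-n}+C\sum_{k=0}^n2^{-k}\Big(\rho_k^q+\big\langle\kappa^q+|\eta^{\rm d}|^p\big\rangle_k\Big).
\end{equation}

\emph{Step 3 (The case $p>1$).} By \eqref{eq:shape}--\eqref{eq:grad},
\[
|\alpha'|+|\beta'|\le|\alpha|+|\beta|+2|s|,\qquad |\eta'|\le|\eta|+C(|\alpha|+|\beta|+|s|).
\]
We apply Minkowski's inequality, \eqref{eq:s} and $\sum_{j<k}\rho_j\le C\rho_k$, first to the slopes and then to $\eta$. This gives $\|\kappa\|_k+\|\eta\|_k\le C\rho_k$. Since $2^{-k}\rho_k^p=2^{-m}$, the choice $n=m$ bounds \eqref{eq:el} by $Cm2^{-m}$.

\emph{Step 4 (The case $p=1$).} Now \eqref{eq:Theta} and \eqref{eq:grad} give
\[
(\eta')^{\rm o}=2\eta^{\rm o}+s\,\Xi_P,\qquad |(\eta')^{\rm d}|\le|\eta^{\rm d}|+C(\kappa^2+s^2),
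\]
where the matrix $\Xi_P$ is bounded by $C$ and is the same for all children of $P$. When we square the first identity and sum over the children, the mixed term vanishes because $\sum_Q|Q|s=0$. Therefore
\[
\|\eta^{\rm o}\|_{k+1}^2\le4\|\eta^{\rm o}\|_k^2+C\rho_k^2 .
\]
Since $\rho_{k+1}=2\rho_k$, induction yields $\|\eta^{\rm o}\|_k^2\le Ck\rho_k^2$.

A horizontal step leaves $\alpha$ unchanged and gives $|\beta'|\le|\eta^{\rm o}|+2|s|$. A vertical step does the same with $\alpha$ and $\beta$ exchanged. So each slope is reset in every second step, and with \eqref{eq:s} we obtain $\langle\kappa^2\rangle_k\le Cm\rho_k^2$. Summing the recursion for the diagonal part then gives $\langle|\eta^{\rm d}|\rangle_k\le Cm\rho_k^2$. Hence \eqref{eq:el} is at most $C2^{-n}+Cm2^{n-2m}$. For $n=m-\lfloor\frac12\log_2m\rfloor$, this is at most $C\sqrt m\,2^{-m}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:up}}\label{sec:proofup}

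\begin{proof}[Proof of Theorem~\ref{th:up}]
We first extend \eqref{eq:upm} to the boundary datum $F$. By \eqref{eq:hull}, $F$ lies in the convex hull of $\{J_1,\dots,J_4\}$ or of some pair $\{A_i,J_{i-1}\}$. Each of these is a product set in $\R^2$. Hence there is a map $(u_1(x_1),u_2(x_2))$ with gradient in this set, such that $u_1'$ and $u_2'$ are $2^{-m}$-periodic with at most two jumps per period, and $|u-Fx|\le C2^{-m}$. Within distance $2^{-m}$ of $\partial\Omega$, we interpolate it to $Fx$ with bounded gradient.

Divide $\Omega$ into squares of side $4^{-m}$. Those that meet the boundary layer or a jump line have total measure at most $C2^{-m}$, and on them we set $\chi=A_1$. On every other square, $\nabla u$ equals some $A_i$ or some $J_i$. In the first case we set $\chi=A_i$. In the second we insert a rescaled copy of the pair from Proposition~\ref{prop:up}. This multiplies the bound for the surface energy by at most $C4^m$. So \eqref{eq:upm} holds for the boundary datum $F$, with a larger constant.

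Now let $m$ be the real number in \eqref{eq:m}, so that $\eps=2^{-m^2/(2p)}$. We apply \eqref{eq:upm} with the integer $m'=\lfloor m\rfloor-C_1$, where $C_1=C_1(p)$ is a large integer. Then
\[
\eps\,C^{m'}2^{m'^2/(2p)}\le C^{m'}2^{-C_1m'/p}\le2^{-m'},
\]
and the total energy is at most $Cm^{2\nu_p}2^{-m}$. If $m'<1$, then $\eps$ is bounded from below, and $u=Fx$ with constant $\chi$ is sufficient.
\end{proof}

\begin{remark}[The two prefactors]
For $p>1$, each of the roughly $m$ generations contributes an elastic energy of order $2^{-m}$, and these contributions add up. For $p=1$, the tilt passes the off-diagonal error on to the next generation, where it has twice the size on half the volume. This costs nothing in $L^1$, and the errors of different generations then accumulate like a random walk, which produces the factor $\sqrt m$. The same random walk appears in the lower bound as the $\QQ$-martingale $H/Z$.
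\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Ration. Mech. Anal. \textbf{86} (1984), 125--145.
\bibitem{AH} R. J. Aumann and S. Hart, \emph{Bi-convexity and bi-martingales}, Israel J. Math. \textbf{54} (1986), 159--180.
\bibitem{BJ} J. M. Ball and R. D. James, \emph{Fine phase mixtures as minimizers of energy}, Arch. Ration. Mech. Anal. \textbf{100} (1987), 13--52.
\bibitem{BM} R. Ba\~nuelos and P. J. M\'endez-Hern\'andez, \emph{Space-time Brownian motion and the Beurling--Ahlfors transform}, Indiana Univ. Math. J. \textbf{52} (2003), 981--990.
\bibitem{BP} G. Bruno and F. Pasqualotto, \emph{Quasiconvexity for the Dacorogna--Marcellini energy}, arXiv:2608.06367 (2026).
\bibitem{Ch} M. Chipot, \emph{The appearance of microstructures in problems with incompatible wells and their numerical approach}, Numer. Math. \textbf{83} (1999), 325--352.
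\bibitem{GR} L. Gennaioli and F. Rindler, \emph{Concentration phenomena and the Vanishing Mass Conjecture}, arXiv:2608.20899 (2026).
\bibitem{HMR} T. Hofmann, L. Machill and A. R\"uland, \emph{On energy scaling laws for singular perturbation problems with three-well elastic $p$-energies without gauges}, arXiv:2612.03823 (2026).
\bibitem{KM} R. V. Kohn and S. M\"uller, \emph{Surface energy and microstructure in coherent phase transitions}, Comm. Pure Appl. Math. \textbf{47} (1994), 405--435.
\bibitem{Lo} A. Lorent, \emph{An optimal scaling law for finite element approximations of a variational problem with non-trivial microstructure}, M2AN Math. Model. Numer. Anal. \textbf{35} (2001), 921--934.
\bibitem{Ma} L. Machill, \emph{Sharper energy scaling bounds of the singularly perturbed Tartar square}, arXiv:2611.09500 (2026).
\bibitem{Mu} S. M\"uller, \emph{Variational models for microstructure and phase transitions}, in: Lecture Notes in Math. \textbf{1713}, Springer, 1999, 85--210.
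\bibitem{Mu2} S. M\"uller, \emph{Rank-one convexity implies quasiconvexity on diagonal matrices}, Int. Math. Res. Not. (1999), 1087--1095.
\bibitem{RT22} A. R\"uland and A. Tribuzio, \emph{On the energy scaling behaviour of a singularly perturbed Tartar square}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 401--431.
\bibitem{RT23} A. R\"uland and A. Tribuzio, \emph{On the energy scaling behaviour of singular perturbation models with prescribed Dirichlet data involving higher order laminates}, ESAIM Control Optim. Calc. Var. \textbf{29} (2023), Paper No.~68.
\bibitem{St} C. Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, in: Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol.~II, 1972, 583--602.
\bibitem{Sv} V. \v Sver\'ak, \emph{New examples of quasiconvex functions}, Arch. Ration. Mech. Anal. \textbf{119} (1992), 293--300.
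\bibitem{Ta} L. Tartar, \emph{Some remarks on separately convex functions}, in: Microstructure and Phase Transition, IMA Vol. Math. Appl. \textbf{54}, Springer, 1993, 191--204.
\bibitem{Wi} M. Winter, \emph{An example of microstructure with multiple scales}, European J. Appl. Math. \textbf{8} (1997), 185--207.
\end{thebibliography}

\end{document}
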